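\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Can}{2^{\mathbb{N}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1}:}

\title{Isomorphism of Scott closed set lattices of countable dcpo's is a complete $\bS^1_3$ equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

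\begin{document}
\maketitle

\begin{abstract}
Two dcpo's are \emph{$\Gamma$-equivalent} if their lattices of Scott closed sets are isomorphic. The Ho-Zhao problem asked whether $\Gamma$-equivalence is just isomorphism. Ho, Goubault-Larrecq, Jung and Xi showed that it is not, and Miao, Hou, Jia and Li gave an uncountable well-filtered counterexample. We determine the exact complexity of $\Gamma$-equivalence of countable dcpo's. It is a $\bS^1_3$ relation, and every $\bS^1_3$ equivalence relation on the Cantor space is realized as $\Gamma$-equivalence on a continuous family of pairwise non-isomorphic countable well-filtered dcpo's. So it lies two levels of the projective hierarchy above isomorphism.

It follows that a single instance of the Ho-Zhao problem can be independent of ZFC. We give two computable well-filtered dcpo's that are $\Gamma$-equivalent if and only if there is a non-constructible real, and two that are $\Gamma$-equivalent if and only if $0^\sharp$ exists. We also show that, under projective determinacy or in Solovay's model, there is no projective maximal $\Gamma$-faithful class of countable dcpo's.

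\emph{Keywords}: Ho-Zhao problem, $\Gamma$-faithfulness, well-filtered dcpo's, complete equivalence relations, independence.
\end{abstract}

\section{Introduction}

The Scott closed subsets of a directed complete poset (dcpo) $P$ form a complete lattice $\Gamma P$. This lattice is the point-free form of the Scott topology and, without the empty set, it is the Hoare powerdomain of $P$. Let us call $P$ and $Q$ \emph{$\Gamma$-equivalent} if $\Gamma P\cong\Gamma Q$. To ask how much of the order survives in the lattice is to ask the following:
\begin{center}
\emph{When are two dcpo's $\Gamma$-equivalent?}
\end{center}
Ho and Zhao~\cite{lost} asked whether this happens only when they are isomorphic, and a class of dcpo's in which that is so is called \emph{$\Gamma$-faithful}. Ho, Goubault-Larrecq, Jung and Xi~\cite{hzp} found a countable counterexample, together with a large $\Gamma$-faithful class, the dominated dcpo's. Miao, Hou, Jia and Li~\cite{mhjl} enlarged this class to the weakly dominated dcpo's, and proved with an example of cardinality $\aleph_1$ that the well-filtered dcpo's are not $\Gamma$-faithful.

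Much has been learned since. He, Lyu, Chen and Kou~\cite{hlck} proved that the reflective hull $\mathcal R_2$ of the two-element chain is a maximal $\Gamma$-faithful class, and that each dcpo $P$ is $\Gamma$-equivalent to its reflection $L_2P$. Chen and He~\cite{ch} described the dcpo's that are $\Gamma$-equivalent to $P$ as certain sub-dcpo's of $L_2P$, and Ho et al.~\cite{stone} gave a related description for posets in terms of locales. These results turn our question into the question whether $L_2P\cong L_2Q$. But $L_2P$ is extracted from $\Gamma P$ by a transfinite process, and it can be uncountable when $P$ is countable~\cite{ch}. They therefore leave open how far $\Gamma$-equivalence is from isomorphism, and whether it can be recognized by a workable criterion on the two given orders.

In this paper we settle this for countable dcpo's, using the comparison of equivalence relations from descriptive set theory. Isomorphism of countable structures is analytic ($\bS^1_1$). So is isomorphism of separable Banach spaces, which is complete among analytic equivalence relations~\cite{flr}. We show that $\Gamma$-equivalence is $\bS^1_3$ and is complete at that level. For every $\bS^1_3$ equivalence relation $E$ on $\Can$ we construct pairwise non-isomorphic countable well-filtered dcpo's $D_x$, depending continuously on $x\in\Can$, such that
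\[
\Gamma D_x\cong\Gamma D_y\iff x\mathrel{E}y
\]
(Theorem~\ref{main}). The negative results of \cite{hzp} and \cite{mhjl} follow from the case where $E$ has a single class.

The level $\bS^1_3$ is beyond the reach of Shoenfield's absoluteness theorem, and this has a concrete effect. There are two \emph{computable} well-filtered dcpo's, provably non-isomorphic, for which ZFC (if consistent) does not decide whether their Scott closed set lattices are isomorphic. For another such pair, the lattices are isomorphic exactly when $0^\sharp$ exists (Theorem~\ref{indep}). Hence no criterion for $\Gamma$-equivalence can be absolute between models of set theory. We also show that the maximal class $\mathcal R_2$ has no canonical counterpart within the countable dcpo's: it is consistent, relative to an inaccessible cardinal, that no maximal $\Gamma$-faithful class of countable dcpo's is definable from reals and ordinals (Theorem~\ref{nomax}).

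The proof has three steps. In Section~\ref{sec:hide} we build, from a dcpo $V$ and a sub-dcpo $S$, a dcpo $P(S)$ whose order contains $S$, while $\Gamma P(S)$ depends only on a topology that $S$ generates on $V$. The construction modifies the example of~\cite{hzp}; a product with a fixed dcpo is also used to make points removable in~\cite{ch}. In Section~\ref{sec:code} we take for $S$ a tree coding an analytic set $A\subseteq\Can$. The lattice then forgets the tree and remembers exactly $A$ up to translation. In Section~\ref{sec:complete} we prove that translation equivalence of analytic sets is complete among $\bS^1_3$ equivalence relations. The set-theoretic consequences are drawn in Section~\ref{sec:indep}.

\section{Preliminaries}

We follow \cite{gierz} for domain theory. A subset of a dcpo is a \emph{sub-dcpo} if it is closed under directed suprema, and is \emph{Scott closed} if in addition it is a lower set. Dcpo's carry the Scott topology unless another one is named. A lower subset of a product of two dcpo's is Scott closed as soon as it is closed under directed suprema in each variable separately. A \emph{tail} of a directed set $D$ is a set $D\cap\ua d$ with $d\in D$; it has the same upper bounds as $D$.

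A $T_0$ space is \emph{sober} if each irreducible closed set is the closure of a point. Topological products of sober spaces are sober. A $T_0$ space is \emph{well-filtered} if every open set that contains the intersection of a filtered family of compact saturated sets contains a member of the family.

A \emph{shrinking family} for a closed set $C$ is a filtered family $\K$ of nonempty compact subsets of $C$ such that every open set meeting $C$ contains a member of $\K$. Since any two members of $\K$ meet, $C$ is then irreducible and each member of $\K$ is dense in $C$. The next lemma restates the characterization of well-filteredness by $KF$-sets~\cite{owr}.

\begin{lemma}\label{kf}
A $T_0$ space is well-filtered if and only if every closed set with a shrinking family is the closure of a point.
\end{lemma}
\begin{proof}
Suppose the space is well-filtered and $\K$ is a shrinking family for $C$. Then some $c\in C$ lies in $\ua K$ for all $K\in\K$. It belongs to every open set meeting $C$, so $C=\da c$.

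Conversely, let $\mathcal Q$ be a filtered family of compact saturated sets and $U$ an open set containing none of them. By compactness and Zorn's lemma there is a minimal closed set $C$, disjoint from $U$, that meets every $Q\in\mathcal Q$. By minimality the sets $Q\cap C$ form a shrinking family for $C$. So $C=\da c$, and $c\in\bigcap\mathcal Q\setminus U$.
\end{proof}

We write $\N=\{0,1,\dots\}$, and $\N^*$, $2^*$ for the sets of finite strings over $\N$ and $\{0,1\}$. The empty string is $\varepsilon$, the length of $s$ is $|s|$, concatenation is written by juxtaposition, $\preceq$ is the prefix order, and $a|n$ is the prefix of length $n$ of a sequence $a$. Binary strings of equal length, and elements of $\Can$, are added coordinatewise modulo $2$. We identify elements of $\Can$ with subsets of $\N$.

For descriptive set theory see \cite{mos}. The \emph{projective} classes are defined as follows: $\bS^1_1$ consists of the analytic sets, $\bP^1_n$ of the complements of $\bS^1_n$ sets, and $\bS^1_{n+1}$ of the projections of $\bP^1_n$ sets. The class $\bS^1_n$ is the union, over $z\in\Can$, of the effective classes $\Sigma^1_n(z)$; we omit $z$ when it is computable. A \emph{tree} is a set $R$ of pairs $(\alpha,w)\in2^*\times\N^*$ with $|\alpha|=|w|$ that is closed under simultaneous truncation. A \emph{branch} of $R$ is a pair $(a,b)\in\Can\times\N^\N$ with $(a|n,b|n)\in R$ for all $n$, and we put
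\[
A(R)=\{a\in\Can : (a,b)\text{ is a branch of }R\text{ for some }b\}.
\]
We use two standard normal forms. If $A\subseteq\Can\times\Can$ is $\Sigma^1_1(z)$, then its sections are $A_x=A(R_x)$ for trees $R_x$ computable uniformly from $x$ and $z$. Every $\Sigma^1_3(z)$ condition on $x$ can be written $\exists u\,\forall a\ (x,u,a)\in\Phi$, where $u,a$ range over $\Can$ and $\Phi$ is $\Sigma^1_1(z)$.

A countably infinite poset is coded by a partial order on $\N$. The codes form a closed subspace $\mathrm{PO}$ of $2^{\N\times\N}$, and all statements about the complexity of classes of countable dcpo's refer to this space. A dcpo is \emph{computable} if it has a computable code. Finite dcpo's can be ignored, since each is $\Gamma$-equivalent only to its isomorphic copies.

\section{The lattice $\Gamma P(S)$ remembers only a topology}\label{sec:hide}

We first define an auxiliary dcpo $\G$, made of countably many copies of a dcpo $\T$ of strings. One copy, labelled $*$, is redundant: whether a closed set contains one of its points can be read off from the other copies. We then attach $\G$ to each point of a dcpo $V$, keeping the redundant copy only over a chosen sub-dcpo $S$.

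\subsection{The definition of the dcpo $\G$}

Let $\T$ be $\N^*$ with the order generated by $sn\sqsubseteq s(n+1)\sqsubseteq s$. Explicitly, $s\sqsubseteq t$ if $t=\varepsilon$, or if $t=rn$ and $rk\preceq s$ for some $k\le n$. This is the poset of strings from \cite{hzp}, with strings written in the opposite direction. For $t\in\T$ and $n\in\N$ put
\[
\Lambda_n(t)=\{t\}\cup\{tk : k>n\},\qquad
F_n(t)=\da tn\cup\{s\sqsubseteq t : t\not\preceq s\}.
\]
The second part of $F_n(t)$ is $\da r(k-1)$ if $t=rk$ with $k>0$, and is empty otherwise. So $F_n(t)$ is Scott closed, and it does not contain $t$.

\begin{lemma}\label{strings}
\
\begin{enumerate}
\item If $s\sqsubseteq t$ then $|s|\ge|t|$. If $sn\sqsubseteq t$, then $s\sqsubseteq t$ or $t=sk$ with $k\ge n$.
\item $\T$ is a dcpo and $s=\sup_n sn$. A lower set is Scott closed if and only if it contains $s$ whenever it contains every $sn$.
\item If $X\subseteq\T$ and $\{n: sn\in X\}$ is finite for each $s$, then $\da X$ is Scott closed.
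\item $\T$ is sober.
\item If $K\subseteq\da t$ is compact, then $K\subseteq F_n(t)\cup\Lambda_n(t)$ for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is immediate from the explicit description of $\sqsubseteq$.

(2) In a directed set without a largest element, the strings of least length form a cofinal subset $\{sn:n\in I\}$ with $I$ infinite. By (1) its supremum is $s$.

(3) Suppose $sn\sqsubseteq x_n\in X$ for all $n$. For large $n$ the string $x_n$ is not of the form $sk$ with $k\ge n$, so $s\sqsubseteq x_n$ by (1).

(4) By (1) and induction on $|s|$, each $\ua s$ is a chain. Let $c$ be a maximal element of an irreducible closed set $C$. An element of $C$ that shares a lower bound with $c$ is comparable with $c$, and so lies below $c$. Hence $C\setminus\da c$ is a lower set, and it is closed under directed suprema. Irreducibility gives $C=\da c$.

(5) The elements of $\da t$ outside $F_n(t)\cup\Lambda_n(t)$ are those with a prefix $tki$, where $k>n$ and $i\in\N$. If the statement fails, there are $k_0<k_1<\cdots$ and $i_0,i_1,\dots$ such that each $tk_li_l$ is a prefix of an element of $K$. The sets $\da\{tk_li_l:l\ge n\}$ are closed by (3), they decrease, and each meets $K$. Their intersection is empty, because all elements of $\da tk_li_l$ begin with $tk_l$. This contradicts compactness.
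\end{proof}

Let $M=\{ij:i,j\in\N\}$ be the set of strings of length two. The elements of $M\cup\{*\}$ are called \emph{labels}. For $t\in\T$ put
\[
Z_*(t)=\da t,\qquad Z_m(t)=\da\{rm : r\sqsubseteq t\}\quad(m\in M).
\]
These sets are contained in $\da t$, increase with $t$, and are Scott closed by Lemma~\ref{strings}(3). For $m\in M$, the strings in $Z_m(t)$ have length at least $|t|+2$.

\begin{definition}
Let $\G=(M\cup\{*\})\times\T$, where $(l,s)\le(m,t)$ if and only if
\begin{itemize}
\item $l=m$ and $s\sqsubseteq t$, or
\item $s\in Z_m(t)$.
\end{itemize}
\end{definition}

With labels of length one this would be the sobrification of the example in \cite{hzp}. Labels of length two make $(*,s)$ a limit of limits of the points $(m,s)$, as in the Arens space, and this is what will give well-filteredness.

\begin{lemma}\label{gadget}
$\G$ is a dcpo. Each directed subset has a tail of the form $\{m\}\times D$, and its supremum is $(m,\sup D)$.
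\end{lemma}
\begin{proof}
Note that $(l,s)\le(m,t)$ implies $s\sqsubseteq t$, and that if moreover $|s|=|t|$, then $l=m$ or $m=*$. This gives antisymmetry. For transitivity let $(k,r)\le(l,s)\le(m,t)$. If $s\in Z_m(t)$, then $r\in Z_m(t)$. Otherwise $l=m$, and either $k=m$ or $r\in Z_m(s)\subseteq Z_m(t)$.

In a directed set choose an element whose string has least length, with label $*$ if possible. By the first remark, the tail above it has a constant label $m$, so it is $\{m\}\times D$ with $D$ directed. Let $(l,t)$ be an upper bound. If $l=m$, then $\sup D\sqsubseteq t$. If $l\ne m$, then $D\subseteq Z_l(t)$, and so $\sup D\in Z_l(t)$. In both cases $(m,\sup D)\le(l,t)$.
\end{proof}

\subsection{The Scott closed subsets of $P(S)$}

For the rest of this section, fix a dcpo $V$ and sub-dcpo's $V_0\subseteq V_1\subseteq\cdots$ with union $V$.

\begin{definition}
Let $S$ be a sub-dcpo of $V$.
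\begin{enumerate}
\item $V[S]$ is the set $V$ with the topology whose closed sets are the lower sets $X$ such that $X\cap S$ and all $X\cap V_j$ are closed under directed suprema.
\item Put $V^*=S$, and $V^{ij}=V_j$ for $ij\in M$. Then
\[
P(S)=\{(v,m,s)\in V\times\G : v\in V^m\},
\]
with the order inherited from the product $V\times\G$.
\end{enumerate}
\end{definition}

We call $V^m\times\{m\}\times\T$ the \emph{column} with label $m$. By Lemma~\ref{gadget}, each directed subset of $P(S)$ has a tail inside one column. So $P(S)$ is a sub-dcpo of $V\times\G$, and a lower subset of $P(S)$ is Scott closed exactly when its trace on each column is. In particular, the projections
\[
\pi\colon P(S)\to V[S],\qquad \rho\colon P(S)\to\T
\]
are continuous. The map $\pi$ is onto. Since $(v,m,s)=\sup_n(v,m,sn)$, the space $P(S)$ has no isolated points.

The columns with labels in $M$ form a sub-dcpo $P^\circ$ of $P(S)$, which does not depend on $S$. For $B\in\Gamma P^\circ$ and $s\in\T$ let
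\[
B[s]=\{v\in V : B\text{ contains every }(u,m,r)\in P^\circ\text{ with }u\le v,\ r\sqsubseteq s\}.
\]
This is a lower subset of $V$, and it decreases as $s$ increases.

\begin{lemma}\label{slices}
Let $B\in\Gamma P^\circ$.
\begin{enumerate}
\item If $(v,m,t)\in B$ and $s\in Z_m(t)$, then $v\in B[s]$.
\item If $v\in B[sn]$ for all large $n$, then $v\in B[s]$.
\item Each $B[s]\cap V_k$ is closed under directed suprema.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $u\le v$ and $r\sqsubseteq s$, then $r\in Z_m(t)$, so $(u,l,r)\le(v,m,t)$ for every label $l$.

(2) Let $(u,m,r)\in P^\circ$ with $u\le v$ and $r\sqsubseteq s$. Then $(u,m,sn)\in B$ for all large $n$. Hence $(u,m,s)\in B$, and so $(u,m,r)\in B$.

(3) Let $D\subseteq B[s]\cap V_k$ be directed, with supremum $v$. For all $i$ and all $j\ge k$ we have $D\times\{ij\}\times\{s\}\subseteq B$, so $(v,ij,s)\in B$. Then $v\in B[sij]$ by (1), and two applications of (2) give $v\in B[s]$.
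\end{proof}

\begin{theorem}\label{hide}
The map $C\mapsto C\cap P^\circ$ is an order isomorphism from $\Gamma P(S)$ onto
\[
\{B\in\Gamma P^\circ : B[s]\text{ is closed in }V[S]\text{ for all }s\in\T\}.
\]
Its inverse sends $B$ to
\begin{equation}\label{inverse}
C=B\cup\{(v,*,s) : s\in\T,\ v\in S\cap B[s]\}.
\end{equation}
\end{theorem}
\begin{proof}
Let $C\in\Gamma P(S)$ and $B=C\cap P^\circ$, so that $B\in\Gamma P^\circ$. If $(v,*,s)\in C$, then $v\in B[s]$ because $C$ is a lower set. Conversely let $v\in S\cap B[s]$, say $v\in V_k$. For all $i$ and all $j\ge k$,
\[
(v,*,sij)\le(v,ij,s)\in B.
\]
Taking suprema over $j$ and then over $i$, we get $(v,*,s)\in C$. Thus \eqref{inverse} holds. It shows that $S\cap B[s]$ is closed under directed suprema, so $B[s]$ is closed in $V[S]$ by Lemma~\ref{slices}(3).

Now let $B\in\Gamma P^\circ$ have all $B[s]$ closed in $V[S]$, and define $C$ by \eqref{inverse}. We check that $(u,l,r)\in C$ whenever $(u,l,r)\le(v,m,s)\in C$ in $P(S)$. If $l,m\in M$, this holds because $B$ is a lower set. If $m=*$, it follows from $v\in B[s]$ and the definition of $B[s]$. If $m\in M$ and $l=*$, then $r\in Z_m(s)$, and Lemma~\ref{slices}(1) applies. So $C$ is a lower set. Its trace on the column $*$ is closed under directed suprema in $v$ by assumption, and in $s$ by Lemma~\ref{slices}(2). Hence $C\in\Gamma P(S)$. The two maps are monotone and mutually inverse.
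\end{proof}

\begin{corollary}\label{transfer}
\
\begin{enumerate}
\item If $X$ is a lower subset of $V$ with closure $\overline X$ in $V[S]$, then the Scott closure of $\pi^{-1}(X)$ is $\pi^{-1}(\overline X)$.
\item Let $\varphi$ be an order automorphism of $V$ that maps each $V_j$ onto itself and is a homeomorphism $V[S]\to V[S']$. Then there is an isomorphism $\Gamma P(S)\to\Gamma P(S')$ that sends $\pi^{-1}(X)$ to $\pi^{-1}(\varphi(X))$ for each closed subset $X$ of $V[S]$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let $C$ be the Scott closure and $B=C\cap P^\circ$. Continuity gives $C\subseteq\pi^{-1}(\overline X)$. The closed set $B[\varepsilon]$ contains $X$, hence $\overline X$. So $\pi^{-1}(\overline X)\cap P^\circ\subseteq B$, and Theorem~\ref{hide} gives $\pi^{-1}(\overline X)\subseteq C$.

(2) The automorphism $(v,m,s)\mapsto(\varphi(v),m,s)$ of $P^\circ$ sends each $B\in\Gamma P^\circ$ to a set $B'$ with $B'[s]=\varphi(B[s])$. It sends $\pi^{-1}(X)\cap P^\circ$ to $\pi^{-1}(\varphi(X))\cap P^\circ$. Apply Theorem~\ref{hide} to $S$ and to $S'$.
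\end{proof}

\subsection{$P(S)$ is well-filtered when its pieces are sober}

\begin{theorem}\label{wf}
Suppose that $S$ and all $V_j$ are sober as subspaces of $V[S]$, and that the subspace topology of each $V_j$ is its Scott topology. Then $P(S)$ is well-filtered.
\end{theorem}
\begin{proof}
Let $\K$ be a shrinking family for a closed set $C\subseteq P(S)$. By Lemma~\ref{kf} we must show that $C$ is the closure of a point. The set $\rho(C)$ is irreducible and $\T$ is sober, so its closure is $\da t$ for some $t$. Write $\Lambda_n$, $F_n$ for $\Lambda_n(t)$, $F_n(t)$.

\claim{1} For all $K\in\K$ and $n\in\N$ there is $K'\in\K$ with $K'\subseteq K$ and $\rho(K')\subseteq\Lambda_n$.

The sets $\Lambda_n$ decrease, so by Lemma~\ref{strings}(5) we may assume that $\rho(K)\subseteq F_n\cup\Lambda_n$. As $t\notin F_n$, the complement of $\rho^{-1}(F_n)$ is an open set meeting $C$. It contains a member $K'$ of $\K$, which we may take inside $K$.

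\claim{2} Let $K\in\K$, and let $J\subseteq M$ be a set of labels of points of $K$. If some Scott closed $Z\subseteq\T$ is disjoint from $\rho(K)$ and contains $Z_m(t)$ for all $m\in J$, then $J$ is finite.

For $J'\subseteq J$ consider
\[
\rho^{-1}(Z)\cup\{(v,m,s)\in P(S) : m\in J',\ s\sqsubseteq t\}.
\]
This is a lower set, since $Z_m(s)\subseteq Z$ for $m\in J$ and $s\sqsubseteq t$. Its trace on each column is closed, so it is Scott closed. It meets $K$ exactly in the points with a label in $J'$. If $J$ were infinite, the cofinite subsets $J'$ of $J$ would give a filtered family of nonempty closed subsets of $K$ with empty intersection.

\claim{3} Some $K_1\in\K$ has only finitely many labels and satisfies $\rho(K_1)\subseteq\Lambda_0$.

Choose $K_0\in\K$ with $\rho(K_0)\subseteq\Lambda_0$. For each $i$ such that some label $ij$ occurs in $K_0$, pick one such label, and let $J$ be the set of the labels picked. Put $X=\{rm:r\sqsubseteq t,\ m\in J\}$. If $sn\in X$, then the last letter of $s$ determines $n$. So $\da X$ is closed by Lemma~\ref{strings}(3). Its elements have length at least $|t|+2$, so it misses $\Lambda_0$. By Claim~2, $J$ is finite. Hence there is $n$ such that $i\le n$ for all labels $ij$ occurring in $K_0$.

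Choose $K_1\subseteq K_0$ in $\K$ with $\rho(K_1)\subseteq\Lambda_n$. The set $Z=\da\{rn:r\sqsubseteq t\}$ is closed by Lemma~\ref{strings}(3), and it misses $\Lambda_n$ by Lemma~\ref{strings}(1). For $i\le n$ we have $rij\sqsubseteq rn$, so $Z_{ij}(t)\subseteq Z$. By Claim~2, only finitely many labels occur in $K_1$.

\claim{4} For each label $m$, the subspace $Y_m=V^m\times\{m\}\times\Lambda_0$ of $P(S)$ is sober.

Give $V^m$ the topology induced by $V[S]$. The subspace $\Lambda_0$ of $\T$ is a chain of type $\omega+1$ with its Scott topology. Both are sober, so it suffices to show that $Y_m$ has the product topology. Product open sets are open in $Y_m$, since $\pi$ and $\rho$ are continuous. Conversely, let $U$ be open in $P(S)$ and $(v,m,s)\in U\cap Y_m$. There is $k>0$ with $tk\sqsubseteq s$ and $(v,m,tk)\in U$. The set $O=\{u\in V^m:(u,m,tk)\in U\}$ is open in $V^m$: this holds by hypothesis if $m\in M$, and by Theorem~\ref{hide} if $m=*$. So $O\times\{m\}\times\Lambda_{k-1}$ is a product neighbourhood of $(v,m,s)$ inside $U$.

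\medskip
The set $K_1$ is dense in $C$ and is covered by finitely many $Y_m$. As $C$ is irreducible, $C\cap Y_m$ is dense in $C$ for some $m$. It is then an irreducible closed subset of $Y_m$. By Claim~4 it has a dense point, and $C$ is the closure of that point.
\end{proof}

\section{$\Gamma$-equivalence encodes translation of analytic sets}\label{sec:code}

\subsection{The space generated by a tree depends only on its projection}

Let $W$ be $\N^*$ in the prefix order, with a largest element $\top$ added. It is a dcpo, and its proper closed subsets are the prefix-closed subsets of $\N^*$ without infinite chains. Every lower subset of such a set is again closed. An irreducible one is therefore directed, and so it is a finite chain. Hence $W$ is sober.

From now on,
\[
V=(2^*\times W)\cup\{\infty\}\cup\{c_n:n\in\N\}.
\]
Here $2^*$ has the prefix order, $2^*\times W$ has the product order, $\infty$ lies above all of $2^*\times W$, and each $c_n$ is comparable only with itself. The first coordinates of a directed subset of $2^*\times W$ form a chain. If that chain is finite, the supremum is computed coordinatewise, and otherwise it is $\infty$. So $V$ is a dcpo, and it is the union of the sub-dcpo's
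\[
V_j=\{(\alpha,w)\in2^*\times W:|\alpha|\le j\}\cup\{\infty\}\cup\{c_n:n\in\N\}.
\]
For a tree $R$ and a set $x\subseteq\N$ we have the sub-dcpo
\[
S(R,x)=R\cup\{\infty\}\cup\{c_n:n\in x\}.
\]
The parameter $x$ serves only to make our dcpo's non-isomorphic.

\begin{lemma}\label{closed}
Let $S=S(R,x)$. A lower set $X\subseteq V$ is closed in $V[S]$ if and only if
\begin{itemize}
\item[\textup{(C1)}] if $b\in\N^\N$ and $(\alpha,b|n)\in X$ for all $n$, then $(\alpha,\top)\in X$; and
\item[\textup{(C2)}] if $a\in A(R)$ and $(a|n,\top)\in X$ for all $n$, then $\infty\in X$.
\end{itemize}
In particular, $V[S]$ depends only on $A(R)$.
\end{lemma}
\begin{proof}
Condition (C1) says that all $X\cap V_j$ are closed under directed suprema. The same holds for $X\cap S$ if and only if $\infty\in X$ whenever $X$ contains all nodes $(a|n,b|n)$ of a branch of $R$. Now $(a|n,b|k)\le(a|k,b|k)$ for $k\ge n$. So a lower set satisfying (C1) contains all $(a|n,b|n)$ if and only if it contains all $(a|n,\top)$.
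\end{proof}

\begin{lemma}\label{wftree}
For $S=S(R,x)$, the dcpo $P(S)$ is well-filtered.
\end{lemma}
\begin{proof}
We verify the hypotheses of Theorem~\ref{wf}. If $Y$ is Scott closed in $V_j$, then $\da Y$ satisfies (C1) and (C2) and has trace $Y$ on $V_j$. So the subspace $V_j$ has its Scott topology.

Let $I$ be an irreducible closed subset of the subspace $V_j$ or $S$. We show that $I$ has a largest element. This is clear if $I$ contains one of the clopen points $c_n$, or contains $\infty$. Otherwise its closure $\overline I$ in $V[S]$ lies in $2^*\times W$, since $\infty$ belongs to the subspace. Then (C2) is vacuous for $\overline I$, and a lower subset of $\overline I$ is closed as soon as it satisfies (C1). It follows that the second projection $\overline I\to W$ is continuous, and that the sets
\[
O_\alpha=\{(\beta,w)\in I:\alpha\preceq\beta\}
\]
are open in $I$. They are disjoint for incomparable $\alpha$, so the first coordinates of the points of $I$ form a chain.

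Case 1, the subspace is $V_j$. Let $\alpha$ be the largest first coordinate. Then $O_\alpha$ is irreducible and dense in $I$. Its projection to $W$ is irreducible and Scott closed, so it has a largest element $w$. Thus $(\alpha,w)$ is the largest element of $I$.

Case 2, the subspace is $S$. Then $I$ is a subtree of $R$, and it has no branch because $\infty\notin I$. As its first coordinates form a chain, the second projection maps $I$ isomorphically onto a prefix-closed subset of $\N^*$ without infinite chains. This image is closed and irreducible in $W$. So it has a largest element, and so has $I$.
\end{proof}

\subsection{Marking closed sets}

To restrict the possible lattice isomorphisms, we put new maximal points above selected closed sets.

\begin{definition}
Let $P$ be a dcpo and $\mu\colon\Gamma P\to\N$ a function. The poset $P^\mu$ is obtained from $P$ by adding, for each $C\in\Gamma P$, exactly $\mu(C)$ new maximal points whose strict lower set is $C$. We call them the \emph{markers} of $C$.
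\end{definition}

A directed set containing a marker has it as its largest element, and directed suprema in $P$ remain suprema in $P^\mu$. So $P^\mu$ is a dcpo. Its closed sets are the sets $C\cup I$, where $C\in\Gamma P$ and $I$ is any set of markers of subsets of $C$. In particular $P$ is a closed subspace and each marker is isolated.

\begin{lemma}\label{markers}
Let $P$ and $Q$ be dcpo's without isolated points.
\begin{enumerate}
\item $\Gamma(P^\mu)\cong\Gamma(Q^{\mu'})$ if and only if there is an isomorphism $\theta\colon\Gamma P\to\Gamma Q$ with $\mu'\circ\theta=\mu$.
\item If $P$ is well-filtered, so is $P^\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $\theta$, match the markers of each $C$ with those of $\theta(C)$, and use the description of the closed sets. For the converse, the coatoms in the lattice of closed sets of a $T_0$ space are the complements of the isolated points. In $\Gamma(P^\mu)$ they correspond to the markers, and their meet is $P$. If $i$ is a marker of $C$, the least closed set not contained in the coatom $P^\mu\setminus\{i\}$ is $\da i$, and $\da i\cap P=C$. So an isomorphism $\Gamma(P^\mu)\to\Gamma(Q^{\mu'})$ restricts to an isomorphism $\theta\colon\Gamma P\to\Gamma Q$, and it matches the markers of $C$ with those of $\theta(C)$.

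(2) An irreducible closed set containing a marker $i$ equals $\da i$, because $i$ is isolated. Every other closed set with a shrinking family lies in the subspace $P$. Apply Lemma~\ref{kf}.
\end{proof}

\subsection{The dcpo's $D(R,x)$}

Fix a computable injection $\nu\colon2^*\to\N\setminus\{0\}$. In $P(S(R,x))$ consider the closed sets $C_\alpha=\pi^{-1}(\da(\alpha,\top))$ and $\pi^{-1}(\{c_n\})$. Define
\[
\mu(C_\alpha\cup C_\beta)=2\nu(\alpha+\beta)\quad\text{for }|\alpha|=|\beta|,
\qquad
\mu(\pi^{-1}(\{c_n\}))=2n+1,
\]
where $\alpha=\beta$ is allowed, and let $\mu$ vanish on all other closed sets. This is unambiguous, since $\pi$ is onto and so $C_\alpha\cup C_\beta$ determines $\{\alpha,\beta\}$.

\begin{definition}
$D(R,x)=P(S(R,x))^\mu$.
\end{definition}

\begin{theorem}\label{coding}
Let $R,R'$ be trees and $x,x'\subseteq\N$.
\begin{enumerate}
\item $D(R,x)$ is a countable well-filtered dcpo, with a code that is computable uniformly from $R$ and $x$.
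\item If $D(R,x)\cong D(R',x')$, then $x=x'$.
\item $\Gamma D(R,x)\cong\Gamma D(R',x')$ if and only if $A(R')=h+A(R)$ for some $h\in\Can$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $S=S(R,x)$ and $S'=S(R',x')$, and use primes for the objects attached to $S'$.

(1) Well-filteredness follows from Lemmas~\ref{wftree} and~\ref{markers}. The points of $D(R,x)$ are finite objects, and they form an infinite set that is decidable from $R$ and $x$. The order is decidable, since $s\in Z_m(t)$ for $m\in M$ means that $r\sqsubseteq t$ and $s\sqsubseteq rm$ for some prefix $r$ of $s$. Listing the points gives the code.

(2) An order isomorphism preserves the isolated points, which are the markers. So it maps the only closed set with $2n+1$ markers, namely $\pi^{-1}(\{c_n\})$, onto its counterpart. If $n\in x$, this set has the largest element $(c_n,*,\varepsilon)$. If $n\notin x$, all the points $(c_n,m,\varepsilon)$ with $m\in M$ are maximal in it.

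(3) Suppose $A(R')=h+A(R)$. Put $\varphi(\alpha,w)=(\alpha+h|n,w)$ for $|\alpha|=n$, and let $\varphi$ fix $\infty$ and all $c_n$. This is an order automorphism of $V$ that preserves each $V_j$, and it is a homeomorphism $V[S]\to V[S']$ by Lemma~\ref{closed}. Translation does not change the sums $\alpha+\beta$. So the isomorphism $\theta$ of Corollary~\ref{transfer}(2) satisfies $\mu'\circ\theta=\mu$, and Lemma~\ref{markers} applies.

Conversely, suppose the two lattices are isomorphic, and take $\theta\colon\Gamma P(S)\to\Gamma P(S')$ with $\mu'\circ\theta=\mu$ from Lemma~\ref{markers}.

\claim{1} There is $h\in\Can$ with $\theta(C_\alpha)=C'_{\alpha+h|n}$ whenever $|\alpha|=n$.

The closed sets with $2\nu(0^n)$ markers are exactly the $C_\alpha$ with $|\alpha|=n$. So $\theta(C_\alpha)=C'_{f(\alpha)}$ for a length-preserving bijection $f$ of $2^*$. It is monotone, because $C_\alpha\subseteq C_\beta$ is equivalent to $\alpha\preceq\beta$. As $\theta$ preserves binary unions and numbers of markers, $f(\alpha)+f(\beta)=\alpha+\beta$ for $|\alpha|=|\beta|$. Hence $f(\alpha)=\alpha+f(0^n)$ for $|\alpha|=n$, and the strings $f(0^n)$ are the prefixes of a single $h$.

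\claim{2} $a\in A(R)$ if and only if the join $\bigvee_nC_{a|n}$ in $\Gamma P(S)$ contains every $C_\alpha$.

Let $X=\bigcup_n\da(a|n,\top)$. The join is $\pi^{-1}(\overline X)$ by Corollary~\ref{transfer}(1). If $a\in A(R)$, then $\infty\in\overline X$ by (C2). If $a\notin A(R)$, then $X$ satisfies (C1) and (C2), so $\overline X=X$ omits $(\alpha,\top)$ whenever $\alpha$ is not a prefix of $a$.

\medskip
Claim~2 holds for $R'$ as well. Together with Claim~1, it shows that $a\in A(R)$ if and only if $a+h\in A(R')$.
\end{proof}

\section{$\Gamma$-equivalence is a complete $\bS^1_3$ equivalence relation}\label{sec:complete}

We begin with the upper bound. A lattice isomorphism $\Gamma P\to\Gamma Q$ may be an uncountable object, but it is determined by countably many subsets of $P$ and $Q$.

\begin{proposition}\label{upper}
The set of pairs $(P,Q)\in\mathrm{PO}^2$ such that $P$ and $Q$ are $\Gamma$-equivalent dcpo's is $\Sigma^1_3$.
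\end{proposition}
\begin{proof}
The conditions ``$P$ is a dcpo'' and ``$C$ is Scott closed in $P$'' are $\Pi^1_1$. For maps $f\colon P\to2^Q$ and $g\colon Q\to2^P$ put
\[
f^\flat(B)=\{p:f(p)\subseteq B\},\qquad g^\flat(C)=\{q:g(q)\subseteq C\}.
\]
These maps are monotone. If $\theta\colon\Gamma P\to\Gamma Q$ is an isomorphism, then $f(p)=\theta(\da p)$ and $g(q)=\theta^{-1}(\da q)$ give $f^\flat=\theta^{-1}$ and $g^\flat=\theta$ on closed sets. So $\Gamma P\cong\Gamma Q$ if and only if there are $f$ and $g$ such that
\[
\forall C\ \bigl(C\in\Gamma P\ \Rightarrow\ g^\flat(C)\in\Gamma Q\text{ and }f^\flat g^\flat(C)=C\bigr),
\]
and likewise with the two sides exchanged. This condition on $f$ and $g$ is $\Pi^1_2$.
\end{proof}

For the lower bound we view $E$ as connectedness in a graph, and paths as sums of edges modulo $2$. Passing from an equivalence relation to a subgroup of $\Can$ is a familiar device; compare \cite{ros}. The point here is to make a $\bP^1_2$ subgroup the stabilizer of an analytic set. The lemma is a projective analogue of the $\Sigma^0_3$-completeness of one-one equivalence of computably enumerable sets~\cite{ffn}.

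\begin{lemma}\label{translation}
Let $E$ be a $\Sigma^1_3(z)$ equivalence relation on $\Can$. There is a $\Sigma^1_1(z)$ set $A\subseteq\Can\times\Can$ such that $x\mathrel Ey$ if and only if $A_y$ is a translate of $A_x$.
\end{lemma}
\begin{proof}
Choose a $\Sigma^1_1(z)$ set $\Phi$ with
\[
x\mathrel Ey\iff\exists u\,\forall a\ (x,y,u,a)\in\Phi.
\]
Call a triple $e=(x,y,u)$ an \emph{edge} from $x$ to $y$, and identify edges with elements of $\Can$ by interleaving. The edge $e$ is \emph{good} if $(e,a)\in\Phi$ for all $a$, and \emph{bad} otherwise.

Enumerate $2^*$ computably, and let $\delta(x)\in\Can$ be the characteristic function of the set of prefixes of $x$. The map $\delta$ is computable. The vectors $\delta(x)$, $x\in\Can$, are linearly independent over $\mathbb F_2$, since finitely many distinct sequences have distinct prefixes of some length. For a finite set $F$ of edges put
\[
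\partial F=\sum_{(x,y,u)\in F}\bigl(\delta(x)+\delta(y)\bigr),\qquad
\gamma F=\sum_{e\in F}\delta(e).
\]
Both maps turn symmetric differences into sums, and $\gamma$ is injective.

\claim{1} If $F$ consists of good edges and $\partial F=\delta(x)+\delta(y)$, then $x\mathrel Ey$.

Consider the linear functional on the span of the $\delta(x')$ that takes the value $1$ if $x'\mathrel Ex$ and $0$ otherwise. It vanishes on $\partial F$. So it has the same value on $\delta(x)$ and $\delta(y)$.

\claim{2} The following subset of $(\Can)^4$ is $\Pi^1_1(z)$ and is not the whole space:
\[
N=\{(\partial F,\gamma F,e,a) : F\text{ is a finite set of edges},\ e\notin F,\ (e,a)\notin\Phi\}.
\]

For fixed $n$ and $k$, the tuples of edges $(e,e_1,\dots,e_n)$ with pairwise distinct prefixes of length $k$ form a clopen set. Send such a tuple to $(\partial F,\gamma F,e)$, where $F=\{e_1,\dots,e_n\}$. This map is computable, so by compactness its image is $\Pi^0_1$, uniformly in $n$ and $k$. Hence $\{(\partial F,\gamma F,e):e\notin F\}$ is $\Sigma^0_2$, and $N$ is $\Pi^1_1(z)$. No point $(0,\delta(e),e,a)$ is in $N$, since $\gamma F=\delta(e)$ forces $F=\{e\}$.

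\medskip
Identify the group $\Can$ with $\mathbb F_2^2\times(\Can)^4$ by rearranging coordinates. Define $A_x$ by its four slices over $\mathbb F_2^2$:
\begin{align*}
A_x^{00}&=\emptyset, & A_x^{10}&=\{\delta(x)\}\times\Can\times\{0\}\times\{0\},\\
A_x^{01}&=(\Can)^4, & A_x^{11}&=(\Can)^4\setminus N.
\end{align*}
By Claim~2 the set $A$ is $\Sigma^1_1(z)$, and only the slice over $00$ is empty.

Suppose $x\mathrel Ey$, and let $d$ be a good edge from $x$ to $y$. Translation by $(\partial\{d\},\gamma\{d\},0,0)$ maps $A^{10}_x$ onto $A^{10}_y$. It also preserves $N$. Indeed, it replaces $F$ by $F\mathbin\triangle\{d\}$, and if $(e,a)\notin\Phi$ then $e\ne d$, so the condition $e\notin F$ is unaffected. Thus $A_y$ is a translate of $A_x$.

Conversely, suppose $A_y=(c,\xi,g,e_0,a_0)+A_x$. The empty slices show that $c=00$. The slices over $10$ then show that $\xi=\delta(x)+\delta(y)$ and $e_0=a_0=0$. So $N$ is invariant under translation by $(\xi,g,0,0)$. If there are no bad edges, then $x\mathrel Ey$. Otherwise, for each bad edge $e$ choose $a$ with $(e,a)\notin\Phi$. Then $(0,0,e,a)\in N$, so $(\xi,g,e,a)\in N$. This means that $\xi=\partial F$ and $g=\gamma F$ for a finite set $F$ with $e\notin F$. As $\gamma$ is injective, $F$ is the same for all bad edges $e$. So $F$ consists of good edges, and $x\mathrel Ey$ by Claim~1.
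\end{proof}

\begin{theorem}\label{main}
$\Gamma$-equivalence of countable dcpo's is $\Sigma^1_3$. For every $\bS^1_3$ equivalence relation $E$ on $\Can$ there is a continuous map $x\mapsto D_x$ from $\Can$ to $\mathrm{PO}$ such that
\begin{enumerate}
\item each $D_x$ is a well-filtered dcpo;
\item $D_x\cong D_y$ if and only if $x=y$;
\item $\Gamma D_x\cong\Gamma D_y$ if and only if $x\mathrel Ey$.
\end{enumerate}
If $E$ is $\Sigma^1_3(z)$, the map is computable from $z$.
\end{theorem}
\begin{proof}
The first statement is Proposition~\ref{upper}. Let $E$ be $\Sigma^1_3(z)$, take $A$ from Lemma~\ref{translation}, and choose trees $R_x$ with $A(R_x)=A_x$ that are computable uniformly from $x$ and $z$. Put $D_x=D(R_x,x)$ and apply Theorem~\ref{coding}. The map is computable from $z$, and hence continuous.
\end{proof}

\begin{corollary}\label{noinv}
There is a computable well-filtered dcpo $P$ such that the codes of the dcpo's $\Gamma$-equivalent to $P$ form a $\bS^1_3$-complete set. Moreover, no Borel map reduces $\Gamma$-equivalence of countable well-filtered dcpo's to a $\bP^1_3$ equivalence relation on a Polish space. In particular, there is no such reduction to isomorphism of countable structures.
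\end{corollary}
\begin{proof}
Let $U\subseteq\Can$ be a $\Sigma^1_3$ set that is $\bS^1_3$-complete and contains the zero sequence. Let $x\mathrel Ey$ mean that $x=y$ or $x,y\in U$, and take $P=D_0$. Then $x\in U$ if and only if $\Gamma D_x\cong\Gamma P$. A reduction as in the statement would make $U$ a $\bP^1_3$ set, which it is not.
\end{proof}

\section{$\Gamma$-equivalence of computable dcpo's may be independent of ZFC}\label{sec:indep}

Isomorphism of two given countable dcpo's is a $\Sigma^1_1$ statement about their codes, so forcing cannot change its truth value. For $\Gamma$-equivalence it can.

\begin{theorem}\label{indep}
From any $\Sigma^1_3$ sentence $\psi$ one can effectively produce programs for two partial orders $P_\psi$ and $Q_\psi$ on $\N$ such that ZFC proves: $P_\psi$ and $Q_\psi$ are non-isomorphic well-filtered dcpo's, and
\[
\Gamma P_\psi\cong\Gamma Q_\psi\iff\psi.
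\]
In particular, there are two computable well-filtered dcpo's that are $\Gamma$-equivalent if and only if there is a non-constructible real, and two that are $\Gamma$-equivalent if and only if $0^\sharp$ exists.
\end{theorem}
\begin{proof}
Let $x\mathrel Ey$ be the formula ``$x=y$ or $\psi$''. Provably in ZFC, it defines a $\Sigma^1_3$ equivalence relation. The proof of Theorem~\ref{main} turns this formula into a program for $x\mapsto D_x$, without reference to the truth of $\psi$. Let $P_\psi$ and $Q_\psi$ be its values at the two constant sequences.

The set of constructible reals is $\Sigma^1_2$, and ``$x=0^\sharp$'' is a $\Pi^1_2$ condition on $x$ \cite[Chapter~25]{jech}. So both of the named statements are $\Sigma^1_3$.
\end{proof}

The dcpo's of the first pair are not $\Gamma$-equivalent in G\"odel's constructible universe $L$, and they are $\Gamma$-equivalent in the extension of $L$ by one Cohen real. Here each model computes the lattices from its own Scott closed sets. The two models have the same cardinals, and both satisfy the generalized continuum hypothesis.

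Finally we return to $\Gamma$-faithful classes. Call a $\Gamma$-faithful class of countable dcpo's \emph{maximal} if it is contained in no larger $\Gamma$-faithful class of countable dcpo's. Every countable dcpo is then $\Gamma$-equivalent to a member of the class, since otherwise it could be added.

We need two known facts. The first is a case of Hjorth's turbulence theorem \cite[Chapter~3]{hjorth}. Let $x\mathrel{E_s}y$ mean that $\sum_{n\in x\triangle y}\frac1{n+1}<\infty$. Then there is no Baire measurable $f\colon\Can\to\mathrm{PO}$ such that $x\mathrel{E_s}y$ if and only if $f(x)\cong f(y)$.

The second concerns a set $H\subseteq\Can\times\mathrm{PO}$ with all sections $H_x$ nonempty. There is a Borel map $f$ with $f(x)\in H_x$ for all $x$ outside a meagre set, in each of the following situations:
\begin{itemize}
\item $H$ is projective and projective determinacy holds \cite[Chapter~6]{mos};
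\item $H$ is definable from reals and ordinals in Solovay's model, the model of ZFC obtained by the L\'evy collapse of an inaccessible cardinal to $\omega_1$ \cite{sol}.
\end{itemize}

\begin{theorem}\label{nomax}
In $L$ there is a projective maximal $\Gamma$-faithful class of countable dcpo's. Under projective determinacy there is none. In Solovay's model there is not even one that is definable from reals and ordinals.
\end{theorem}
\begin{proof}
In $L$, use the $\Sigma^1_2$ well-ordering of the reals to select the least code in each $\Gamma$-equivalence class. Close under isomorphism and add the finite dcpo's. The result is a maximal $\Gamma$-faithful class, and it is projective by Proposition~\ref{upper}.

For the other two statements, suppose $\mathbf C$ is a maximal class of the kind in question. Apply Theorem~\ref{main} to the Borel relation $E_s$, and put
\[
H=\{(x,Q):Q\in\mathbf C,\ \Gamma Q\cong\Gamma D_x\}.
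\]
Its sections are nonempty by maximality. By Proposition~\ref{upper}, $H$ is projective if $\mathbf C$ is, and definable from reals and ordinals if $\mathbf C$ is. So a Borel map selects from $H_x$ outside a meagre set. Redefine it on that set, using the axiom of choice, to obtain a Baire measurable $f$ with $f(x)\in H_x$ for all $x$. Since $\mathbf C$ is $\Gamma$-faithful,
\[
x\mathrel{E_s}y\iff\Gamma f(x)\cong\Gamma f(y)\iff f(x)\cong f(y).
\]
This contradicts Hjorth's theorem.
\end{proof}

\begin{remark}
Our results concern pairs of dcpo's. We do not know whether it can be independent of ZFC that a given countable dcpo is $C_\sigma$-unique \cite{zx,ch}, that is, isomorphic to every dcpo that is $\Gamma$-equivalent to it.
\end{remark}

\end{document}
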